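\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{A short proof of Mattila's theorem on projections related to intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mattila's theorem on the Lebesgue measure and Hausdorff dimension of the images of a Borel set in $\R^{2n}$ under the maps $(x,y)\mapsto x-g(y)$, $g\in O(n)$, including all its exceptional set estimates. The proof uses Kaufman's argument, in space and in frequency, and Fubini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Rn\times\Rn$ be a Borel set and put $S_g(x,y)=x-g(y)$ for $g\in O(n)$. How large is $S_g(A)$ for a typical $g$, and for how many $g$ can it be smaller? The question comes from intersection problems: when $A=A_1\times A_2$, the set $S_g(A)$ consists of those $z$ for which $A_1$ meets $g(A_2)+z$.

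Mattila proved in \cite[Theorem 3.4]{M5} that, for almost every $g$, the set $S_g(A)$ has positive Lebesgue measure when $\dim A>n+1$, has dimension at least $\dim A-1$ when $n-1\leq\dim A\leq n+1$, and has dimension at least $\dim A$ when $\dim A\leq n-1$. In each range he also bounded the dimension of the set of exceptional $g$. The complete statement is Theorem \ref{main} below, and the purpose of this note is to simplify its proof.

Results of this type go back to Marstrand \cite{Ma}. The exceptional set estimates have two classical sources, the potential theoretic argument of Kaufman \cite{K} and the Fourier analytic one of Falconer \cite{F}. In \cite{M5} the third range is treated by Kaufman's argument. For the first two, the method of Oberlin \cite{O} is adapted to estimate the Fourier transform $\widehat\mu$ of a measure on $A$ along the $n$-planes $\{(\xi,-g^{-1}(\xi)):\xi\in\Rn\}$. This takes a smooth cutoff, a convolution identity, the Cauchy--Schwarz inequality, a tail estimate and two dyadic summations. The later survey \cite{M6} outlines the same proof. A second argument in \cite[Section 3.2]{M5} gives only the almost everywhere statement for $\dim A>n+1$.

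We avoid these steps by not estimating $\widehat\mu$ on that plane at all. Any nearby parallel plane is just as good, because a small translation of $\widehat\mu$ multiplies $\mu$ by a function with positive real part. Fubini's theorem provides a suitable parallel plane as soon as $|\widehat\mu|^2$, with a weight, has finite integral over a slab. That finiteness follows from Kaufman's argument, which is needed for the third range anyway. Thus one lemma, applied to two different measures, gives all the exceptional set estimates.

That lemma, Lemma \ref{kaufman}, is not new in substance: it combines Kaufman's argument with the estimate on $O(n)$ in \cite[Lemma 2.1]{M4}, and we prove it in full. The principle that a plane and a slab around it carry the same information about the Fourier transform of a compactly supported measure is also familiar, and it underlies \cite{F}, \cite{O} and \cite{M5}. What we add is the way it is carried out in Lemma \ref{slab}, which we have not seen elsewhere, and the resulting reduction of the whole theorem to Kaufman's argument.

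In Section \ref{products} the same two lemmas give the results of \cite{M5} on product sets, starting, as there, from known bounds for spherical averages. For product sets much deeper results are now available, see \cite{PST} and \cite{MPST}. We do not use them.

\section{Preliminaries}

Throughout, $n\geq2$, $\dim$ is Hausdorff dimension, $\Leb^n$ is Lebesgue measure and
$$d=\dim O(n-1)=(n-1)(n-2)/2.$$
We give $O(n)$ the metric of the operator norm, which is invariant under left and right multiplication. It is a compact submanifold of $\R^{n^2}$ of dimension $d+n-1$, so its subsets of smaller dimension are null for the Haar measure $\theta_n$.

For $A\subset\R^N$, let $\M(A)$ be the set of non-zero finite positive Borel measures whose support is a compact subset of $A$. The image of $\mu$ under a map $f$ is $f_\#\mu$, and
$$\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x),\qquad I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y).$$
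We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on $n$ and on the exponents and measures that have been fixed.

Section \ref{general} uses only the following standard facts, see \cite[Chapter 8]{M2} and \cite[Chapters 2 and 3]{M3}.

\begin{itemize}
\item[(A)] (Frostman's lemma.) If $A\subset\R^N$ is Borel and $0<s<\dim A$, then some $\mu\in\M(A)$ satisfies $I_s(\mu)<\infty$ and $\mu(B(x,r))\leq r^s$ for all balls.
\item[(B)] If $\mu\in\M(A)$ and $I_s(\mu)<\infty$, then $\dim A\geq s$. If $\mu\in\M(A)$ and $\widehat\mu\in L^2(\R^N)$, then $\mu$ has an $L^2$ density, so $\Leb^N(A)>0$.
\item[(C)] If $\mu\in\M(\R^N)$ and $0<s<N$, then $I_s(\mu)=c(N,s)\int|\widehat\mu(\xi)|^2|\xi|^{s-N}\,d\xi$, where $0<c(N,s)<\infty$.
\end{itemize}

\section{Projections of general sets}\label{general}

We begin with Kaufman's argument, stated for a measure which need not be finite.

\begin{lm}\label{kaufman}
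Let $t>0$ and let $\lambda$ be a Borel measure on $\R^{2n}$ such that $\int|w|^{-t}\,d\lambda(w)<\infty$. Then
$$E=\Big\{g\in O(n):\int|S_g(w)|^{-t}\,d\lambda(w)=\infty\Big\}$$
is a Borel set and $\dim E\leq d+t$.
\end{lm}

\begin{proof}
The measure $\lambda$ is finite on balls, so Tonelli's theorem applies and $E$ is Borel. Suppose that $\dim E>d+t$. By (A) there are $\beta>t$ and $\theta\in\M(E)$ with $\theta(B(g,r))\lesssim r^{d+\beta}$ for all balls. We claim that
\begin{equation}\label{sublevel}
\theta(\{g:|S_g(w)|<r\})\lesssim r^\beta\qquad\text{for }|w|=1,\ 0<r<1/2.
\end{equation}
Write $w=(x,y)$, and suppose that the set in \eqref{sublevel} contains some $h$. Then $1\leq|x|+|y|<2|y|+1/2$, so $|y|>1/4$. For any $g$ in the set, let $\rho$ rotate $g(y)$ to $h(y)$ in a $2$-plane containing both, and fix the orthogonal complement of this plane. Then
$$\|\rho g-g\|=|h(y)-g(y)|/|y|<8r,$$
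and $\rho g$ belongs to $H=\{k\in O(n):k(y)=h(y)\}$. This coset is isometric to the compact $d$-dimensional manifold $O(n-1)$, so it is covered by $\lesssim r^{-d}$ balls of radius $r$. The concentric balls of radius $9r$ cover the set in \eqref{sublevel}, which proves the claim.

For $|w|=1$ it follows that
$$\int|S_g(w)|^{-t}\,d\theta(g)\lesssim\int_0^\infty\min\{r^\beta,1\}\,r^{-t-1}\,dr\lesssim1.$$
By homogeneity the left side is $\lesssim|w|^{-t}$ for every $w$. Hence
$$\iint|S_g(w)|^{-t}\,d\lambda(w)\,d\theta(g)\lesssim\int|w|^{-t}\,d\lambda(w)<\infty.$$
This is impossible, since the inner integral is infinite on $\spt\theta$.
\end{proof}

For $g\in O(n)$ consider the slab
$$T_g=\{w\in\R^{2n}:|S_g(w)|<1\},$$
and for $\mu\in\M(\R^{2n})$ and $0<u\leq n$ define a measure on $\Rn\times\Rn$ by
$$d\lambda_{\mu,u}(\xi,\eta)=|\widehat\mu(\xi,-\eta)|^2\,|(\xi,\eta)|^{u-n}\,d\xi\,d\eta.$$
The next lemma replaces the main estimate of \cite{M5}. It concerns a single $g$.

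\begin{lm}\label{slab}
Let $A\subset\R^{2n}$, $\mu\in\M(A)$ and $0<u\leq n$. If $\lambda_{\mu,u}(T_g)<\infty$, then $\dim S_g(A)\geq u$. If in addition $u=n$, then $\Leb^n(S_g(A))>0$.
\end{lm}

\begin{proof}
The slab $T_g$ is the disjoint union of the planes $\{(\xi,g^{-1}(\xi)-a):\xi\in\Rn\}$, $a\in\Rn$, $|a|<1$. Put
$$F_a(\xi)=\widehat\mu(\xi,a-g^{-1}(\xi))=\int e^{-2\pi i\xi\cdot S_g(x,y)}\,e^{-2\pi ia\cdot y}\,d\mu(x,y).$$
Since $|(\xi,g^{-1}(\xi)-a)|\leq3|\xi|$ for $|\xi|\geq1$, and $u\leq n$, Fubini's theorem gives
$$\int_{|\xi|\geq1}|F_a(\xi)|^2|\xi|^{u-n}\,d\xi<\infty\qquad\text{for almost all }|a|<1.$$
Choose such an $a$ so small that $\cos(2\pi a\cdot y)\geq1/2$ for all $(x,y)\in\spt\mu$. Then
$$\nu=S_{g\#}\big(\cos(2\pi a\cdot y)\,\mu\big)\in\M(S_g(A))\quad\text{and}\quad2\widehat\nu(\xi)=F_a(\xi)+\overline{F_a(-\xi)}.$$
As $\widehat\nu$ is bounded and $u>0$, we get $\int_{\Rn}|\widehat\nu(\xi)|^2|\xi|^{u-n}\,d\xi<\infty$. For $u<n$ this means $I_u(\nu)<\infty$, by (C), and for $u=n$ it means $\widehat\nu\in L^2$. Now apply (B).
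\end{proof}

We can now state and prove Mattila's theorem. Denote the exceptional sets by
$$Z(A)=\{g\in O(n):\Leb^n(S_g(A))=0\},\quad E_u(A)=\{g\in O(n):\dim S_g(A)<u\}.$$

\begin{thm}[{\cite[Theorem 3.4]{M5}}]\label{main}
For every Borel set $A\subset\R^{2n}$ the following hold.
\begin{itemize}
\item[(1)] If $\dim A>n+1$, then $\Leb^n(S_g(A))>0$ for $\theta_n$ almost every $g$, and
$$\dim Z(A)\leq d+2n-\dim A.$$
\item[(2)] If $n-1\leq\dim A\leq n+1$, then $\dim S_g(A)\geq\dim A-1$ for $\theta_n$ almost every $g$, and
$$\dim E_u(A)\leq d+n+u-\dim A\qquad\text{for }\dim A-n\leq u\leq\dim A-1.$$
\item[(3)] If $\dim A\leq n-1$, then $\dim S_g(A)\geq\dim A$ for $\theta_n$ almost every $g$, and
$$\dim E_u(A)\leq d+u\qquad\text{for }0<u\leq\dim A.$$
\item[(4)] $\dim S_g(A)\geq\dim A-n$ for every $g\in O(n)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $\dim A>0$ and, since $E_u(A)=\emptyset$ for $u\leq0$, that $u>0$. Let $0<s<\dim A$ and take $\mu\in\M(A)$ with $I_s(\mu)<\infty$. For $0<u\leq n$ and $t=n+u-s$, formula (C) in $\R^{2n}$ reads
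\begin{equation}\label{energy}
c(2n,s)\int|w|^{-t}\,d\lambda_{\mu,u}(w)=I_s(\mu)<\infty.
\end{equation}

In (1) take $u=n$, and in (2) take the given $u$. In both cases $\dim A-n\leq u\leq n$, so $t>0$. By \eqref{energy} and Lemma \ref{kaufman},
$$\lambda_{\mu,u}(T_g)\leq\int|S_g(w)|^{-t}\,d\lambda_{\mu,u}(w)<\infty$$
for all $g$ outside a set of dimension at most $d+n+u-s$. By Lemma \ref{slab} this set contains $E_u(A)$, and it contains $Z(A)$ if $u=n$. Letting $s\uparrow\dim A$ gives the bounds in (1) and (2).

For (4) we may assume that $\dim A>n$. Take $s>n$ and $u=s-n$. Then $t=0$, so $\lambda_{\mu,u}$ is finite by \eqref{energy}, and Lemma \ref{slab} applies to every $g$. Let $s\uparrow\dim A$.

For (3) let $\lambda$ be the image of $\mu\times\mu$ under $(w,w')\mapsto w-w'$. Then
$$\int|w|^{-s}\,d\lambda(w)=I_s(\mu),\qquad\int|S_g(w)|^{-s}\,d\lambda(w)=I_s(S_{g\#}\mu).$$
So $\dim E_s(A)\leq d+s$ by Lemma \ref{kaufman} and (B). The bound in (3) follows because $E_u(A)$ is the union of the sets $E_s(A)$ over rational $s\in(0,u)$.

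Finally, the bounds just proved are smaller than $\dim O(n)=d+n-1$ in (1), for $u<\dim A-1$ in (2), and for $u<\dim A$ in (3). The corresponding sets are therefore $\theta_n$ null. Letting $u$ increase to its endpoint along a sequence in (2) and (3), we obtain the almost everywhere statements.
\end{proof}

\section{Product sets}\label{products}

Every slab $T_g$ is contained in
$$\Gamma=\{(\xi,\eta)\in\Rn\times\Rn:\big||\xi|-|\eta|\big|<1\}.$$
So it is enough to apply Lemma \ref{kaufman} to the restriction of $\lambda_{\mu,u}$ to $\Gamma$. For product measures this gives a gain, through the decay of spherical averages. Set
$$\gamma(b)=\max\big\{(n-1)b/n,\ \min\{b,(n-1)/2\}\big\},\qquad0\leq b\leq n.$$
We quote the following result. If $0<b<n$, $\nu\in\M(\Rn)$, $\nu(B(x,r))\leq r^b$ for all balls, and $\kappa<\gamma(b)$, then
\begin{equation}\label{spherical}
\int_{S^{n-1}}|\widehat\nu(rv)|^2\,d\sigma(v)\lesssim r^{-\kappa}\qquad\text{for }r\geq1,
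\end{equation}
where $\sigma$ is surface measure. The exponent $\min\{b,(n-1)/2\}$ is due to Mattila \cite{M1}. The exponent $(n-1)b/n$ is due to Wolff \cite{W} for $n=2$ and to Du and Zhang \cite{DZ} for $n\geq3$. This deep result is also the input in \cite[Section 4]{M5}, and here we shorten only the deduction from it.

\begin{thm}\label{prod}
Let $A,B\subset\Rn$ be non-empty Borel sets and put $D=\dim A+\gamma(\dim B)$.
\begin{itemize}
\item[(1)] $\dim Z(A\times B)\leq d+2n-1-D$. In particular, if $D>n$, then $\Leb^n(S_g(A\times B))>0$ for $\theta_n$ almost every $g$.
\item[(2)] $E_u(A\times B)$ is empty for $u\leq\dim A$, and
$$\dim E_u(A\times B)\leq d+n-1+u-D\qquad\text{for }\dim A<u\leq n.$$
In particular, $\dim S_g(A\times B)\geq\min\{D,n\}$ for $\theta_n$ almost every $g$.
\end{itemize}
\end{thm}

This contains Theorems 4.2 and 4.3 of \cite{M5}. For the comparison, note that $D>n$ whenever $\dim A>(n+1)/2$ and $\dim A+\dim B>n$.

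\begin{proof}
The set $S_g(A\times B)$ contains isometric copies of $A$ and $B$, so $E_u(A\times B)=\emptyset$ for $u\leq m:=\max\{\dim A,\dim B\}$. If $A$ or $B$ has dimension zero, then $D\leq m\leq n$ and the remaining bounds are at least $\dim O(n)$. So assume that both dimensions are positive.

Let $0<s<\dim A\leq u\leq n$ and $0<\kappa<\gamma(\dim B)$. By (A) and the continuity of $\gamma$, there are $\mu\in\M(A)$ with $I_s(\mu)<\infty$ and $\nu\in\M(B)$ satisfying \eqref{spherical}. Since $\kappa<n-1$, the number $t=n-1+u-s-\kappa$ is positive. We have
$$\int_\Gamma|w|^{-t}\,d\lambda_{\mu\times\nu,u}(w)=\iint_\Gamma|\widehat\mu(\xi)|^2|\widehat\nu(\eta)|^2|(\xi,\eta)|^{s+\kappa+1-2n}\,d\eta\,d\xi.$$
The exponent on the right lies in $(-2n,0)$, so the part $|\xi|\leq2$ is finite. For $|\xi|>2$, \eqref{spherical} bounds the integral of $|\widehat\nu|^2$ over $\{\eta:(\xi,\eta)\in\Gamma\}$ by a constant times $|\xi|^{n-1-\kappa}$. The rest of the integral is therefore
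$$\lesssim\int|\widehat\mu(\xi)|^2|\xi|^{s-n}\,d\xi\lesssim I_s(\mu)<\infty.$$
By Lemma \ref{kaufman}, $\lambda_{\mu\times\nu,u}(T_g)<\infty$ outside a set of dimension at most $d+t$. Apply Lemma \ref{slab}, and let $s\uparrow\dim A$ and $\kappa\uparrow\gamma(\dim B)$. This gives both dimension bounds, and the almost everywhere statements follow as in Theorem \ref{main}.
\end{proof}

\section{Further discussion}

\subsection{The projected measures}
The measure $\nu$ in the proof of Lemma \ref{slab} satisfies $S_{g\#}\mu\leq2\nu$. Hence $S_{g\#}\mu$ itself has finite $u$-energy if $u<n$, and an $L^2$ density if $u=n$. So passing to a parallel plane yields the same regularity of the projected measures as the proof in \cite{M5}.

\subsection{The projections $x-\tau y$}
The same proof works for $\pi_\tau(x,y)=x-\tau y$, $\tau\in\R$, with $d$ replaced by $0$. In Lemma \ref{kaufman} the measure $\theta$ is then supported in some interval $[-M,M]$. For $|w|=1$ and $r<1/2$, the set of $\tau\in[-M,M]$ with $|\pi_\tau(w)|<r$ has diameter at most $4(M+1)r$, which gives \eqref{sublevel}. In Lemma \ref{slab} one takes $F_a(\xi)=\widehat\mu(\xi,a-\tau\xi)$ and the slab $\{|\pi_\tau(\eta,\xi)|<1\}$, so Lemma \ref{kaufman} is applied with $\xi$ and $\eta$ interchanged. This recovers \cite[Theorem 3.3]{M5}, which is essentially due to Oberlin \cite{O}. The case $n=1$ is allowed here, and it shows that Falconer's estimate in the plane follows from Kaufman's argument applied to $|\widehat\mu(\xi)|^2\,d\xi$.

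\end{document}
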